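\documentclass{article}
\usepackage{amssymb,amsmath,theorem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\medskip\noindent{\bf Proof. }}{\hfill$\square$\medskip}
\newcommand{\rt}[1]{(\sqrt2)^{#1}}
\tikzset{vx/.style={fill=black,circle,inner sep=1.2pt}}

\begin{document}
\title{\bf A short proof that the four basic slopes suffice for cubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mukkamala and P\'alv\"olgyi proved that horizontal, vertical and diagonal
segments are enough for a straight-line drawing of any cubic graph. We prove
this by a single elementary induction, which needs no earlier drawing theorem,
no computer and no tables of graphs.
\end{abstract}

\section{Introduction}

In a {\em straight-line drawing} of a finite simple graph, the vertices are
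distinct points of the plane, and each edge is the segment between its ends and
contains no further vertex. Edges may cross. The least number of edge slopes in
such a drawing is the {\em slope number} of the graph, introduced by Wade and
Chu \cite{wc94}. The slopes $0,\pi/4,\pi/2,3\pi/4$ are called {\em basic}.

Graphs of maximum degree five can have arbitrarily large slope number
\cite{bmw06,pp06}. For cubic graphs, Keszegh, Pach, P\'alv\"olgyi and T\'oth
\cite{kppt08} obtained the bound five. They deduced it from their
{\em subcubic theorem}, by which the basic slopes suffice for a connected graph
of maximum degree three that is not cubic. Mukkamala and Szegedy \cite{ms09}
drew connected cubic graphs with four slopes, not all basic, and Engelstein
\cite{eng} drew the $3$-connected Hamiltonian ones with the basic slopes.
Finally, Mukkamala and P\'alv\"olgyi \cite{mp11} proved the following.

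\begin{theorem}\label{main}
Every graph of maximum degree at most three, in particular every cubic graph,
admits a straight-line drawing in which all slopes are basic.
\end{theorem}

Their proof, the only one we know of, splits a large cubic graph along a
matching and applies the subcubic theorem to both parts. The proof of that
theorem, in its corrected form \cite{thesis}, has nine cases. The matching is
found by girth estimates and a computer calculation. Graphs on at most $16$
vertices are treated separately, using Engelstein's theorem and catalogues of
cubic graphs.

The proof below uses none of these results. Its main step is to delete a
shortest cycle, draw the rest of the graph, and put the cycle back by repeated
orthogonal projection (Figure \ref{fig:cube}). The cycle then has one degree of
freedom. When we move it, its edges travel at the speeds $1,\sqrt2,2,\ldots$,
and comparing speeds shows that no unwanted incidence can persist.

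\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.55]
\draw[dashed,gray] (-5.2,2.8) -- (-1,7) node[above,black] {$L_1$};
\draw[dashed,gray] (-3,0) -- (5,0) node[right,black] {$L_2$};
\draw[dashed,gray] (5.2,2.8) -- (1,7) node[above,black] {$L_3$};
\node[vx,label=left:$c_1$] (c1) at (-4,4) {};
\node[vx,label=below:$c_2$] (c2) at (0,0) {};
\node[vx,label=right:$c_3$] (c3) at (4,4) {};
\node[vx,label=below:$c_4$] (c4) at (1,4) {};
\node[vx,label=above left:$v_1$] (v1) at (-3,5) {};
\node[vx,label=below:$v_2$] (v2) at (2,0) {};
\node[vx,label=above right:$v_3$] (v3) at (2,6) {};
\node[vx,label=above left:$v_4$] (v4) at (1,5) {};
\draw (c1) -- (c2) -- (c3) -- (c4) -- (c1);
\draw (c1) -- (v1) (c2) -- (v2) (c3) -- (v3) (c4) -- (v4);
\draw[very thick] (v1) -- (v2) -- (v3) -- (v4) -- (v1);
\end{tikzpicture}
\caption{The cube, obtained from the triangle $c_1c_2c_3$ by Lemma \ref{cycle}.}
\label{fig:cube}
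\end{figure}

Several of the surrounding ideas are borrowed. Strengthening the induction by
keeping directions free at vertices of low degree comes from \cite{kppt08}, as
do the removal of a short cycle and the separate treatment of two triangles with
a common edge. A reduction to triangle-free graphs appears in \cite{ms09}, and
two drawings are joined along free directions in \cite{mp11}. What is new is
Lemma \ref{cycle}, together with an induction hypothesis that supplies its
input.

Section 2 contains the proof, and Section 3 a few remarks.

\section{Proof of Theorem \ref{main}}

\subsection{Definitions and a stronger theorem}

From now on all graphs have maximum degree at most three, and a {\em drawing}
is a straight-line drawing with basic slopes. A line of basic slope is a
{\em basic line}. These come in two {\em types}, axis-parallel and diagonal, and
lines of different types meet at angle $\pi/4$.

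\begin{definition}
A {\em spare line} of a vertex $v$ is a basic line that contains $v$ and no
other vertex. A {\em corner} is a vertex of degree two whose edges are
perpendicular. A drawing is {\em open} if
\begin{enumerate}
\item[(1)] for each vertex $v$ of degree at most two, every basic line through
$v$ that contains no edge at $v$ is spare, and
\item[(2)] every corner lies in a component that is a triangle.
\end{enumerate}
\end{definition}

In an open drawing, a vertex of degree at most one has at least three spare
lines. A vertex of degree two has at least two, and {\em unless it is a corner,
it has one of each type}. A drawing of $K_3$ has exactly one corner, which by
relabeling can be any vertex we like. Every drawing of a cubic graph is open.
Translations, rotations by multiples of $\pi/4$ and reflections in basic lines
take open drawings to open drawings.

We prove Theorem \ref{main} in the following form.

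\begin{theorem}\label{open}
Every graph of maximum degree at most three has an open drawing.
\end{theorem}

\subsection{Preliminaries}

We need two ways to enlarge a drawing. The first one adds a cycle.

\begin{lemma}\label{cycle}
Let $k\ge4$. In a drawing of a graph $G'$, let $ab$ be an edge, and let
$L_1,\ldots,L_{k-1}$ be distinct spare lines, alternating in type, of the (not
necessarily distinct) vertices $c_1,\ldots,c_{k-1}$. Form $G$ by subdividing
$ab$ with a vertex $c_k$ and adding a new cycle $v_1\ldots v_k$ and the edges
$c_1v_1,\ldots,c_kv_k$. Then $G$ has a drawing.
\end{lemma}

\begin{proof}
We keep $G'$ fixed and let the new vertices move with constant velocities.
Moving lines keep their slopes, and the {\em speed} of a line is measured
perpendicularly to it. The signed distance from a point to a line is then an
affine function of time. So either the point is on the line at most once, or it
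is always on it, in which case we say that it {\em stays} on the line. Observe
that
\begin{itemize}
\item[$(*)$] if a point moves along a fixed basic line with speed $s$, then the
other three basic lines through it have speeds $s$ (the perpendicular one),
$s/\sqrt2$ and $s/\sqrt2$.
\end{itemize}

{\em The construction.} Rotate the drawing so that $L_1$ is diagonal. Let
$v_{k-1}$ move along $L_{k-1}$ with speed $\rt{k-1}$, and for $i=k-2,\ldots,1$
let $v_i$ be the orthogonal projection of $v_{i+1}$ to $L_i$. For
$1\le i\le k-1$ let $E_i$ be the perpendicular to $L_i$ at $v_i$. As the types
alternate, both $v_i$ and $E_i$ have speed $\rt{i}$.

To close the cycle, choose a slope for one more line $L_k$, different from the
slope of $ab$ and of the type opposite to that of $L_{k-1}$. Exactly one of
$E_{k-1}$ and $L_k$ is parallel to an axis. Let $E_0$ be the line through $v_1$
parallel to the other axis; its speed is $1$. Put $v_k=E_0\cap E_{k-1}$, let
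$L_k$ pass through $v_k$, and let $c_k$ be the intersection of $L_k$ with the
line $ab$. Now the edges of the cycle lie on $E_0,\ldots,E_{k-1}$, and $c_iv_i$
lies on $L_i$.

{\em The lines through $v_k$.} Let $F$ be the fourth basic line through $v_k$,
besides $E_0$, $E_{k-1}$ and $L_k$. The coordinates of the velocity of $v_k$
have absolute values $1$ (across $E_0$) and, say, $r$. So among
$E_{k-1},L_k,F$, the axis-parallel line has speed $r$ and the diagonal ones have
speeds $|r\pm1|/\sqrt2$. We know that $E_{k-1}$ has speed $\rt{k-1}$. Put
$N=2^{\lfloor k/2\rfloor}\ge4$.
\begin{itemize}
\item If $k$ is odd, then $E_{k-1}$ is axis-parallel, so $r=N$. The speeds of
$L_k$ and $F$ are $(N\pm1)/\sqrt2$.
\item If $k$ is even, then $E_{k-1}$ is diagonal, so $r=N\pm1$. The speed of
$L_k$ is $N\pm1$, and that of $F$ is $(N\pm2)/\sqrt2$.
\end{itemize}
In either case both speeds are nonzero, the speed of $L_k$ is not an integer
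power of $\sqrt2$, and the speed of $F$ is not $\rt{i}$ for any integer
$i\ge2$.

{\em Incidences.} Since $L_k$ moves, $c_k$ is interior to the segment $ab$
during an open interval of time. We check that within this interval a vertex
lies on an edge not incident to it at most once.
\begin{itemize}
\item A vertex of $G'$ stays on none of the moving lines
$E_0,\ldots,E_{k-1},L_k$. It avoids all other edges not incident to it, because
we began with a drawing in which $L_1,\ldots,L_{k-1}$ are spare.
\item For $i<k$, the only fixed line on which $v_i$ stays is $L_i$, and the only
edge we put on this line is $c_iv_i$. By $(*)$, the other basic lines through
$v_i$ have speed $\rt{i-1}$ or $\rt{i}$. So among $E_0,\ldots,E_{k-1},L_k$ it
stays only on $E_{i-1}$ and $E_i$.
\item The only fixed line on which $c_k$ stays is the line $ab$. This is none of
the $L_i$, and no other edge of $G'$ overlaps the segment $ab$. By $(*)$, the
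speeds of the other basic lines through $c_k$ are that of $L_k$ times powers of
$\sqrt2$, so $c_k$ stays on no $E_i$.
\item The vertex $v_k$ stays on no fixed basic line and on none of
$E_2,\ldots,E_{k-2}$, since none of the four basic lines through it has the
required speed. It does not stay on $E_1$ either, as it would then equal
$E_0\cap E_1=v_1$ and stay on the fixed line $L_1$.
\end{itemize}
So we can stop at a moment when no vertex is on an edge not incident to it. The
vertices are then distinct, since a vertex coinciding with a new one would lie
on all three edges of the latter.
\end{proof}

The second lemma joins two drawings.

\begin{lemma}\label{glue}
Let the vertices of $G$ be partitioned into $P$ and $Q$, and let open drawings
of $G[P]$ and $G[Q]$ and a point $O$ be given. Suppose that to each edge $pq$
with $p\in P$, $q\in Q$ we have assigned a line through $O$ that is a spare line
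of $p$ in the first drawing and of $q$ in the second. Suppose also that no other
basic line through $O$ meets $Q$. Then scaling $Q$ about $O$ by a suitable
factor gives a drawing of $G$ with property (1).
\end{lemma}

\begin{proof}
Take $O$ as the origin. Each basic line is a level set of one of the forms
$f=x,\,y,\,x+y,\,x-y$. For $p\in P$ and $q\in Q$, the equation
$f(p)=\lambda f(q)$ has at most one solution $\lambda$, unless $f(p)=f(q)=0$.
Hence for all but finitely many $\lambda>0$, a basic line through $p$ and
$\lambda q$ must pass through $O$. Then $pq$ is an edge, the line is the one
assigned to it, and it contains no third vertex. In particular
$p\ne\lambda q$, or there would be four such lines. Every unassigned basic line
contains vertices from at most one of the two drawings, and the lemma follows.
\end{proof}

\subsection{Proof}

We prove Theorem \ref{open} by induction on the number of vertices. In the
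lemmas below we assume that all graphs with fewer vertices than $G$ have open
drawings. We begin with the main case.

\begin{lemma}\label{trianglefree}
If $G\ne K_{3,3}$ is connected, cubic and triangle-free, then it has an open
drawing.
\end{lemma}

\begin{proof}
Let $C=v_1\ldots v_k$ be a shortest cycle. It has no chord, so each $v_i$ has a
neighbor $c_i$ outside $C$. If $c_i=c_j$ with $i\ne j$, then there is a cycle of
length at most $k/2+2$, so $k=4$, and the coincidence is $c_1=c_3$ or $c_2=c_4$.
If both occur, then $c_1$ and $c_2$ are not adjacent, because $G\ne K_{3,3}$. In
that case we use the cycle $v_1v_2v_3c_1$ instead, for which only the first
coincidence occurs. Thus we may number $C$ so that $c_k$ differs from all the
other $c_i$.

The neighbors $a,b$ of $c_k$ other than $v_k$ lie outside $C$ and are not
adjacent. Delete $C$ and $c_k$, add the edge $ab$, and take an open drawing of
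the resulting graph $G'$. By Lemma \ref{cycle}, it is enough to find distinct
spare lines of $c_1,\ldots,c_{k-1}$ that alternate in type.

Suppose these vertices are distinct. Every triangle of $G'$ contains $ab$, so
there is at most one corner. If there is one, choose its line first; at every
other $c_i$ both types are available.

Otherwise $k=4$ and $c_1=c_3$. Only two vertices of $G'$ have degree less than
three, so there is no corner. Since $c_1$ has degree one, it has two spare lines
$L_1,L_3$ of the same type, and $c_2$ has a spare line $L_2$ of the other type.
\end{proof}

The remaining lemmas remove bridges, vertices of degree two and triangles.

\begin{lemma}\label{bridge}
If $G$ is disconnected or has a bridge, then it has an open drawing.
\end{lemma}

\begin{proof}
If $G$ is disconnected, apply Lemma \ref{glue} with $Q$ a component and $O$ on
no basic line that meets $Q$.

Otherwise let $pq$ be a bridge, and take open drawings of its sides $P\ni p$ and
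$Q\ni q$. If $G[P]$ is a triangle, make $p$ its corner. Choose a spare line of
$p$; if $p$ has just one edge in $G[P]$, choose it not perpendicular to that
edge. Do the same for $q$, and move the second drawing so that the two lines
coincide. Pick $O$ on this line and on no other basic line that meets $Q$.
Lemma \ref{glue} gives a drawing with property (1), and by our choices it has no
corner.
\end{proof}

\begin{lemma}\label{degtwo}
If $G\ne C_4$ is connected and has a vertex $v$ of degree two that is in no
triangle, then $G$ has an open drawing.
\end{lemma}

\begin{proof}
Replace $v$ by an edge between its neighbors $a,b$. The new graph is connected
and is not a triangle, so it has an open drawing without corners. Put $v$ inside
the segment $ab$, avoiding the finitely many other basic lines that contain a
vertex. This creates no corner, all spare lines remain spare, and $v$ has three
spare lines.
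\end{proof}

\begin{lemma}\label{twocut}
Let $G\ne K_3,K_4$ be connected and bridgeless, with every vertex of degree two
in a triangle. If $G$ has a vertex of degree two, or two triangles with a common
edge, then it has an open drawing.
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\draw[dashed,gray] (-0.5,0) -- (3,0) (-0.4,-0.4) -- (2.4,2.4);
\node[above left] at (0,0) {$O$};
\node[vx,label=below:$u$] (u) at (1,0) {};
\node[vx,label=above left:$w$] (w) at (1,1) {};
\node[vx,label=right:$z$] (z) at (2,1) {};
\draw (u) -- (w) -- (z) -- (u);
\begin{scope}[xshift=5.5cm]
\draw[dashed,gray] (-0.5,0) -- (3.8,0) (-0.4,-0.4) -- (2.4,2.4);
\node[above left] at (0,0) {$O$};
\node[vx,label=below:$u$] (U) at (3,0) {};
\node[vx,label=above left:$w$] (W) at (2,2) {};
\node[vx,label=left:$z_1$] (Z1) at (2,1) {};
\node[vx,label=right:$z_2$] (Z2) at (3,1) {};
\draw (Z1) -- (U) -- (Z2) -- (W) -- (Z1) -- (Z2);
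\end{scope}
\end{tikzpicture}
\caption{The two drawings of $G[Q]$ in Lemma \ref{twocut}.}
\label{fig:pieces}
\end{figure}

\begin{proof}
If some vertex $z$ has degree two, let $Q=\{u,w,z\}$ be its triangle. Otherwise
$G$ is cubic, and we let $Q$ be the vertex set of two triangles $uz_1z_2$ and
$wz_1z_2$. As $G$ is connected, bridgeless and not $K_3$ or $K_4$, exactly two
edges $uu'$ and $ww'$ leave $Q$, and the set $P$ of the other vertices induces a
connected graph. Take an open drawing of $G[P]$. If it is a triangle, then
$u'\ne w'$, and we make $u'$ its corner.

Since $w'$ is not a corner, we can choose spare lines of $u'$ and $w'$ of
different types. After moving and possibly reflecting the drawing, they are
$y=0$ and $y=x$, respectively. Draw $G[Q]$ as in Figure \ref{fig:pieces}, that
is, with
\begin{gather*}
u=(1,0),\quad w=(1,1),\quad z=(2,1),\qquad\text{or}\\
u=(3,0),\quad w=(2,2),\quad z_1=(2,1),\quad z_2=(3,1),
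\end{gather*}
and apply Lemma \ref{glue} with $O$ the origin. Only $u'$ or $w'$ could now be a
corner. But if $u'$, say, has degree two in $G$, then it is in a triangle with
$u$, so it has a second neighbor in $Q$. Thus $u'=w'$, and its edges lie on
$y=0$ and $y=x$, which are not perpendicular.
\end{proof}

\begin{lemma}\label{triangle}
If $G$ is cubic and has a triangle that shares no edge with another triangle,
then $G$ has an open drawing.
\end{lemma}

\begin{proof}
Contracting the triangle gives a smaller simple cubic graph. Draw it with the
contracted vertex at the origin $O$, and take a disc about $O$ that meets no
other vertex and only the three edges at $O$. It is enough to draw the triangle
in this disc so that each of these edges, shortened or extended along its line,
ends at its own vertex of the triangle and misses the other two.

If the three edges have different slopes, rotate them onto the lines $y=0$,
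$x=0$ and $y=x$, and use the points $(\varepsilon,0)$, $(0,\varepsilon)$ and
$(\varepsilon,\varepsilon)$ for a small $\varepsilon>0$.

Otherwise two of them leave $O$ in opposite directions along a line $L$, and the
third is on another line $M$. Let the third end at a point $z\ne O$ of $M$ close
to $O$. The two basic lines through $z$ parallel to neither $L$ nor $M$ meet $L$
in the other two vertices of the triangle. Each edge on $L$ ends at the one
nearer to its other end.
\end{proof}

A connected bridgeless graph other than $K_1$ has minimum degree at least two.
So the five lemmas of this subsection cover all graphs except $K_1$, $K_3$,
$C_4$, $K_4$ and $K_{3,3}$. Open drawings of these are, in order: a point; the
triangle $(0,0),(1,0),(0,1)$; the parallelogram $(0,0),(3,0),(4,1),(1,1)$; the
unit square with its diagonals; and, as in \cite{mp11}, the hexagon
$(1,0),(3,0),(4,1),(3,2),(1,2),(0,1)$ with its three long diagonals. This proves
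Theorem \ref{open}, and with it Theorem \ref{main}. \hfill$\square$

\section{Why these slopes? and other concluding remarks}

The proof leans on two features of the basic slopes. They are invariant under
rotation by $\pi/4$, which lets us align separate drawings, and projection
between lines of different types always contracts by $\sqrt2$, which keeps the
speeds apart. Some special feature has to be used: it is shown in \cite{mp11}
that four slopes do not suffice even for $K_4$, unless they are an affine image
of the basic ones.

Mukkamala and P\'alv\"olgyi also ask whether cubic graphs have {\em slope
parameter} at most four. There two vertices must be adjacent whenever the line
through them has one of the allowed slopes. Our proof does not answer this,
because it puts the nonadjacent vertices $a$ and $b$ of Lemma \ref{cycle} on a
basic line. Nor does it decide whether graphs of maximum degree four have
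bounded slope number, which to our knowledge is still open.

\end{document}
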